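\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Symmetric spaces containing noncommutative $L_p$-spaces]
{A characterization of noncommutative symmetric spaces containing noncommutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Junge, Sukochev and Zanin showed that if $0<p<2$ and a symmetric quasi-Banach function space $E(0,1)$ contains $t^{-1/p}$, then the $L_p$-space of every von Neumann algebra with separable predual embeds isometrically into $E(\cN,\sigma)$ for some noncommutative probability space $(\cN,\sigma)$. We remove the separability assumption and prove the converse for every $E$ of finite concavity: if $p\ne2$ and the $L_p$-space of the hyperfinite $III_1$ factor embeds into $E(\cN,\sigma)$, even only isomorphically, then $p<2$ and $t^{-1/p}\in E$. For $p<2$, a factor with separable predual can take the place of the hyperfinite $III_1$ factor here if and only if its flow of weights has an invariant normal state.
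\end{abstract}

\maketitle

\section{Introduction}

Stable random variables give isometric embeddings of $L_p(0,1)$ into $L_q(0,1)$ for $1\le q<p<2$ \cite{BDK}. Johnson, Maurey, Schechtman and Tzafriri \cite[Section 8]{JMST} replaced $L_q(0,1)$ by any symmetric space containing the function $t^{-1/p}$. Noncommutative versions with an $L_q$-space as the target are due to Junge \cite{J00} and Randrianantoanina \cite{Ra}. General targets were treated recently by Huang, Junge, Sukochev and Zanin. Below, a \emph{noncommutative probability space} is a von Neumann algebra with a faithful normal tracial state, and $X\hookrightarrow Y$ denotes the existence of an isomorphic embedding.

\begin{thm}[{\cite[Theorem 1.2]{HJSZ}}]\label{old}
For every von Neumann algebra $\cM$ with separable predual there is a noncommutative probability space $(\cN,\sigma)$ with the following property. If $0<p<2$ and $E$ is a symmetric quasi-Banach function space on $(0,1)$ containing $t^{-1/p}$, then $L_p(\cM)$ embeds isometrically into $E(\cN,\sigma)$.
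\end{thm}

Since $L_\infty(0,1)$ contains every separable Banach space, the condition on $E$ is not necessary in general, as is pointed out in \cite{HJSZ}. The usual way to exclude such universal spaces is to require \emph{finite concavity}, that is, $q$-concavity for some $q<\infty$. For Banach function spaces this is the same as finite cotype \cite[Section 1.f]{LT}. We are thus led to the following problem.
\begin{quote}
\emph{Among the spaces $E$ of finite concavity, which satisfy the conclusion of Theorem~\ref{old}?}
\end{quote}

The closest non-embedding results that we know of have an $L_p$-space as the target. For $p\neq2$, the Schatten class $C_p$ does not embed into $L_p(\cN,\sigma)$ \cite{S96,HRS,SX}. For $0<p<2$, Huang and Sukochev \cite{HS} proved that the $L_p$-space of a type $III$ algebra does not embed into that of a semifinite algebra. For $1\le p<2$, Gao, Huang and Zhu \cite{GHZ} described embeddability between $L_p$-spaces of hyperfinite type $III$ algebras in terms of flows of weights. For general $E$ there is a commutative result of Astashkin \cite{Ast}. It gives $t^{-1/p}\in E$, $1<p<2$, under additional assumptions on $E$, provided that $E$ contains a copy of $\ell_p$ on which convergence in norm and in measure coincide.

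Our main result solves the problem, with no assumption on the position of the subspace. Let $\cR_\infty$ be the hyperfinite $III_1$ factor.

\begin{thm}\label{main}
Let $0<p<\infty$, $p\ne2$, and let $E$ be a symmetric quasi-Banach function space on $(0,1)$ of finite concavity. The following are equivalent.
\begin{enumerate}
\item[(i)] $p<2$ and $t^{-1/p}\in E$.
\item[(ii)] For every von Neumann algebra $\cM$, with no separability assumption, there is a noncommutative probability space $(\cN,\sigma)$ such that $L_p(\cM)$ embeds isometrically into $E(\cN,\sigma)$.
\item[(iii)] $L_p(\cR_\infty)\hookrightarrow E(\cN,\sigma)$ for some noncommutative probability space $(\cN,\sigma)$.
\end{enumerate}
The implication {\rm(i)$\Rightarrow$(ii)} holds without finite concavity, and with $(\cN,\sigma)$ depending only on $\cM$.
\end{thm}

In view of \cite{HRS}, one might expect that $C_p$ would serve equally well in (iii). It does not, and our second result determines which factors do.

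\begin{thm}\label{second}
Let $0<p<2$ and let $\cM$ be a von Neumann algebra with separable predual.
\begin{enumerate}
\item[(a)] Suppose that $\cM$ is a factor whose flow of weights has an invariant normal state, for instance any factor of type $III_\lambda$, $0<\lambda\le1$. Then Theorem~\ref{main} holds with $\cM$ in place of $\cR_\infty$ in {\rm(iii)}.
\item[(b)] Suppose that the flow of weights of $\cM$ has no invariant normal state, for instance that $\cM$ is semifinite. Then there are a $2$-concave Orlicz space $E$ with $t^{-1/p}\notin E$ and a noncommutative probability space $(\cN,\sigma)$ such that $L_p(\cM)\hookrightarrow E(\cN,\sigma)$. If $p>1$, then $E$ can be taken to be a Banach space.
\end{enumerate}
\end{thm}

The implication (i)$\Rightarrow$(ii) is obtained by a variation of the construction in \cite{HJSZ}. The main work is in (iii)$\Rightarrow$(i). We turn an arbitrary isomorphic embedding into a linear map $U$ whose singular value functions satisfy
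\begin{equation}\label{profile}
\mu(Uy)=\norm{y}_p f,\qquad y\in L_p(\cR_\infty),
\end{equation}
for a fixed $f\in E$. For this we make the embedding invariant in distribution under multiplication by unitaries, using the concentration argument of Gromov and Milman \cite{GM} (applied to hyperfinite algebras in \cite{GP}). We then use the transitivity theorem of Connes and St{\o}rmer \cite{CS}. The difficulty is that the limits are taken in distribution and might vanish. We exclude this by combining disjointification, in the spirit of \cite{HRS}, with a change of signs in the spirit of Gordon and Lewis \cite{GL}. Finally, an estimate for Fuglede--Kadison determinants shows that \eqref{profile} with $f\ne0$ forces $t^{-1/p}\in E$.

\section{Preliminaries}

All spaces are complex. The letter $C$ denotes constants which depend only on $E$ and may change from line to line.

\subsection{Symmetric function spaces}
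Let $\mu(f)$ be the decreasing rearrangement of $|f|$. Throughout, $E$ is a nonzero quasi-Banach space of measurable functions on $(0,1)$ which is \emph{symmetric}: if $f\in E$ and $\mu(g)\le\mu(f)$, then $g\in E$ and $\norm{g}_E\le\norm{f}_E$. Such a space contains $L_\infty$, convergence in it implies convergence in measure, and the dilation $D_2f(t)=f(t/2)$ is bounded on it.

Let $I_k=(t_k,t_k+\delta_k)$ be finitely many disjoint subintervals of $(0,1)$. If $g\ge0$ decreases on each $I_k$ and vanishes elsewhere, put
\[
Hg(t_k+t)=\Big(\frac1t\int_0^t g(t_k+u)^s\,du\Big)^{1/s},\qquad 0<t<\delta_k,
\]
and $Hg=0$ outside the intervals. Note that $g\le Hg$. The exponent $s$ is fixed from now on by the following form of Hardy's inequality.

\begin{lem}\label{hardy}
There is $s=s(E)\in(0,1)$ such that $\norm{Hg}_E\le C\norm{g}_E$ for all such intervals and all such $g\in E$. In particular, $E\subset L_s$ continuously.
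\end{lem}
\begin{proof}
Put $g_m(t_k+t)=g(t_k+2^{-m}t)$ on $I_k$. Then $\mu(g_m)\le D_2^m\mu(g)$, so $\norm{g_m}_E\le\norm{D_2}^m\norm{g}_E$. We have $(Hg)^s\le\sum_{m\ge1}2^{-m}g_m^s\le3\sup_m2^{-m/2}g_m^s$, and hence
\[
Hg\le3^{1/s}\sum_{m\ge1}2^{-m/(2s)}g_m .
\]
It suffices to take $2^{1/(2s)}>\kappa\norm{D_2}$, where $\kappa$ is the constant in the quasi-triangle inequality. For the single interval $(0,1)$ we have $Hg\ge\norm{g}_s$, which gives the last assertion.
\end{proof}

The space $E$ is \emph{$q$-concave}, respectively \emph{$r$-convex}, if for all finite families
\[
\Big(\sum\norm{f_k}_E^q\Big)^{\frac1q}\le C\Big\|\Big(\sum|f_k|^q\Big)^{\frac1q}\Big\|_E,
\quad\text{resp.}\quad
\Big\|\Big(\sum|f_k|^r\Big)^{\frac1r}\Big\|_E\le C\Big(\sum\norm{f_k}_E^r\Big)^{\frac1r}.
\]
It has \emph{finite concavity} if it is $q$-concave for some $1\le q<\infty$. In that case it is $r$-convex for some $r>0$ \cite[Theorems 2.2 and 4.1]{K84}. Moreover, every norm bounded increasing positive sequence converges in $E$, because the increments $g_k$ along any subsequence satisfy $\sum\norm{g_k}_E^q<\infty$. Consequently, the dominated convergence theorem holds in $E$, and
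\begin{equation}\label{fatou}
f_j\to f\text{ a.e.},\quad \sup_j\norm{f_j}_E\le1\quad\Longrightarrow\quad f\in E,\quad\norm{f}_E\le C .
\end{equation}

\subsection{Noncommutative symmetric spaces}
Our references are \cite{DPS,FK}. Let $\cA$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $S(\cA,\tau)$ be the algebra of $\tau$-measurable operators. For $x=x^*$ put $d_x(\lambda)=\tau(\chi_{(\lambda,\infty)}(x))$. The singular value function of $x\in S(\cA,\tau)$ is $\mu(t;x)=\inf\{\lambda\ge0:d_{|x|}(\lambda)\le t\}$. It satisfies $\mu(x^*)=\mu(x)$,
\[
\mu(axb)\le\norm{a}_\infty\norm{b}_\infty\mu(x),\qquad \mu(t+u;x+y)\le\mu(t;x)+\mu(u;y).
\]
From now on $(\cN,\sigma)$ is a noncommutative probability space. The space $E(\cN)=E(\cN,\sigma)$ consists of all $x\in S(\cN,\sigma)$ with $\mu(x)\in E$. Its quasi-norm $\norm{x}_E=\norm{\mu(x)}_E$ has a quasi-triangle constant depending only on $E$.

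Put $\norm{x}_0=\inf\{\eps>0:d_{|x|}(\eps)\le\eps\}$. Then $\norm{x-y}_0$ is a complete metric on $S(\cN,\sigma)$ which defines convergence in measure. For self-adjoint $x,y$, possibly over different probability spaces, let $\Lambda(x,y)$ be the L\'evy distance between their laws. This is the infimum of all $\eps>0$ such that $d_x(\lambda+\eps)\le d_y(\lambda)+\eps$ and $d_y(\lambda+\eps)\le d_x(\lambda)+\eps$ for all $\lambda\in\mathbb R$. It metrizes weak convergence of laws, so $\Lambda(|x_j|,|x|)\to0$ implies $\mu(x_j)\to\mu(x)$ a.e. We have $\Lambda(|x|,0)=\norm{x}_0$, and the minimax principle gives
\begin{equation}\label{levy}
\Lambda(|x|,|y|)\le\norm{x-y}_0,\qquad \Lambda(x,y)\le\norm{x-y}_0\ \text{ if }x=x^*,\ y=y^* .
\end{equation}

A family $x_\alpha\in S(\cN_\alpha,\sigma_\alpha)$ is \emph{tight} if $\sup_\alpha d_{|x_\alpha|}(\lambda)\to0$ as $\lambda\to\infty$. By Lemma~\ref{hardy}, families bounded in $\norm{\cdot}_E$ are tight.

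\begin{lem}\label{ultra}
Let $(\cN_\omega,\sigma_\omega)$ be the tracial ultraproduct of the spaces $(\cN_\alpha,\sigma_\alpha)$ along an ultrafilter $\omega$. There is a linear $*$-preserving map $(x_\alpha)\mapsto x_\omega=(x_\alpha)_\omega$ from tight families to $S(\cN_\omega,\sigma_\omega)$ such that $\lim_\omega\Lambda(|x_\alpha|,|x_\omega|)=0$. For self-adjoint families, also $\lim_\omega\Lambda(x_\alpha,x_\omega)=0$.
\end{lem}
\begin{proof}
On uniformly bounded families take the quotient map. The laws converge because the moments do. In particular, $\norm{x_\omega}_0\le\sup_\alpha\norm{x_\alpha}_0$. A tight family is the limit of its truncations $x_\alpha\chi_{[0,\lambda]}(|x_\alpha|)$ in $\norm{\cdot}_0$, uniformly in $\alpha$. Hence the map extends by continuity, and the assertions persist by \eqref{levy}.
\end{proof}

\subsection{The Kruglov operator}
For $(\cA,\tau)$ as above, put $G(x)=\tau(\min\{|x|^2,1\})$ and let $\cD(\cA,\tau)$ be the linear space of all $x\in S(\cA,\tau)$ with $G(x)<\infty$. In \cite{HJSZ}, the noncommutative Kruglov operator of \cite{JSZ} is applied to $x\otimes E_{01}$, where $E_{01}$ is an off-diagonal matrix unit. We need the following version of that map, free of separability assumptions. It is proved in the appendix.

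\begin{prop}\label{kruglov}
There are a noncommutative probability space $(\cN,\sigma)$ and a linear map $J:\cD(\cA,\tau)\to S(\cN,\sigma)$ such that
\begin{enumerate}
\item[(a)] $d_{|Jx|}(\lambda)\le G(x/\lambda)$ for $\lambda>0$;
\item[(b)] $\mu(x)=\mu(y)$ implies $\mu(Jx)=\mu(Jy)$;
\item[(c)] $\sigma\big(\exp(it(Jx+(Jx)^*))\big)=\exp\big(-\tau(1-\cos t|x|)\big)$ for $t\in\mathbb R$.
\end{enumerate}
\end{prop}

\subsection{The Haagerup $L_p$-spaces}
Let $\mathfrak M$ be the crossed product of a von Neumann algebra $\cM$ by a modular group. It carries a trace $\tau$ and a dual action $\theta$ with $\tau\circ\theta_b=e^{-b}\tau$. The \emph{flow of weights} is the restriction of $\theta$ to the centre of $\mathfrak M$. For semifinite $\cM$ it is a translation flow and has no invariant normal state. The space $L_p(\cM)$ consists of all $x\in S(\mathfrak M,\tau)$ with $\theta_b(x)=e^{-b/p}x$ for all $b\in\mathbb R$. By \cite[Lemma 4.8]{FK},
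\begin{equation}\label{haag}
\mu(t;x)=\norm{x}_pt^{-1/p},\qquad\text{and so}\qquad G(x)=\tfrac{2}{2-p}\norm{x}_p^p\quad\text{if }p<2 .
\end{equation}
We use two continuity properties, valid for $0<p<\infty$. The map $h\mapsto h^{1/p}$ is continuous from $L_1(\cM)_+$ to $L_p(\cM)_+$ \cite[Lemma 3.2]{Ray}. If a bounded net $(a_\alpha)$ in $\cM$ tends to $0$ $*$-strongly, then $a_\alpha y\to0$ and $ya_\alpha\to0$ for every $y\in L_p(\cM)$. For $p\ge1$ see \cite[Lemma 2.3]{J02}; the case $p<1$ follows by factoring $y$ and using H\"older's inequality. We write $\cU(\cM)$ for the unitary group.

\begin{lem}\label{transitive}
For $0\neq y\in L_p(\cR_\infty)$, the set $\{uyv:u,v\in\cU(\cR_\infty)\}$ is dense in the sphere of radius $\norm{y}_p$.
\end{lem}
\begin{proof}
The action is isometric, so the closures of its orbits partition the sphere. By \cite{CS}, the unitary conjugates of a normal state on $\cR_\infty$ are norm dense in the set of normal states. Applying $h\mapsto h^{1/p}$, we see that all positive elements of the sphere lie in one orbit closure. It remains to show that every $y$ lies in the orbit closure of $|y|$.

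Let $y=w|y|$ be the polar decomposition and choose projections $e_m\uparrow w^*w$ with $e_m\ne w^*w$. The projections $1-e_m$ and $1-we_mw^*$ are nonzero, hence equivalent. So there are unitaries $u_m$ with $u_me_m=we_m$, and $u_m|y|-y=(u_m-w)(w^*w-e_m)|y|\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Up to and including Corollary~\ref{rigid}, we assume that $E$ has finite concavity and that $0<p<\infty$, $p\ne2$. We first show that block diagonal sums in $E(\cN)$ are insensitive to certain changes of signs.

\begin{lem}\label{signs}
Let $e_1,\dots,e_n\in\cN$ be mutually orthogonal projections, and let $w_{ik}=e_kw_{ik}e_k\in E(\cN)$ for $1\le i,k\le n$. For any $n\times n$ matrices $\alpha,\beta$ with entries $\pm1$,
\[
\min_{\eps\in\{\pm1\}^n}\Big\|\sum_{i,k}\eps_i\alpha_{ik}w_{ik}\Big\|_E\le C\max_{\eps\in\{\pm1\}^n}\Big\|\sum_{i,k}\eps_i\beta_{ik}w_{ik}\Big\|_E .
\]
\end{lem}
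\begin{proof}
Let $E$ be $q$-concave and $r$-convex. Choose disjoint intervals $I_k=(t_k,t_k+\sigma(e_k))$ in $(0,1)$, and define a function supported on their union by
\[
g^\alpha_\eps(t_k+t)=\mu\Big(t;\sum_i\eps_i\alpha_{ik}w_{ik}\Big),\qquad 0<t<\sigma(e_k).
\]
Its decreasing rearrangement is $\mu(\sum_{i,k}\eps_i\alpha_{ik}w_{ik})$. Moreover,
\[
Hg^\alpha_\eps(t_k+t)=\Big\|\sum_i\eps_i\alpha_{ik}w_{ik}\Big\|_{(t)},\qquad
\norm{x}_{(t)}:=\Big(\frac1t\int_0^t\mu(u;x)^sdu\Big)^{1/s}.
\]
Let $\eps$ be uniformly distributed. At each fixed point, the law of $Hg^\alpha_\eps$ does not depend on $\alpha$. Each $\norm{\cdot}_{(t)}$ is a quasi-norm whose quasi-triangle constant depends only on $s$. By Kahane's inequality for quasi-normed spaces \cite[Theorem 2.1]{K81}, the $q$-th and $r$-th moments of a Rademacher sum in $\norm{\cdot}_{(t)}$ are equivalent, with a constant depending only on $q,r,s$. Thus
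\[
\big(\EE(Hg^\alpha_\eps)^q\big)^{1/q}\le C\big(\EE(Hg^\beta_\eps)^r\big)^{1/r}\quad\text{pointwise}.
\]
By $q$-concavity, $r$-convexity and Lemma~\ref{hardy},
\begin{align*}
\min_\eps\norm{g_\eps^\alpha}_E&\le\big(\EE\norm{Hg^\alpha_\eps}_E^q\big)^{1/q}
\le C\big\|\big(\EE(Hg^\alpha_\eps)^q\big)^{1/q}\big\|_E\\
&\le C\big\|\big(\EE(Hg^\beta_\eps)^r\big)^{1/r}\big\|_E
\le C\max_\eps\|Hg^\beta_\eps\|_E\le C\max_\eps\|g^\beta_\eps\|_E.\qedhere
\end{align*}
\end{proof}

The Schatten class $C_p$ does detect such changes. This will keep our limits away from zero.

\begin{lem}\label{nonzero}
For every $K\ge1$ there are $n\in\mathbb N$ and $c>0$, depending only on $E,p,K$, with the following property. Let $x_{ij}\in E(\cN)$, $1\le i\le n$, $j\ge1$, satisfy
\begin{equation}\label{array}
K^{-1}\norm{a}_{C_p}\le\Big\|\sum_{i,j}a_{ij}x_{ij}\Big\|_E\le K\norm{a}_{C_p}
\end{equation}
for all finitely supported scalar matrices $a$. If, for each $i$, $\mu(x_{ij})\to f_i\in E$ a.e.\ as $j\to\infty$, then $\max_i\norm{f_i}_E\ge c$.
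\end{lem}
\begin{proof}
For now let $n$ be arbitrary, and let $\gamma>\max_i\norm{f_i}_E$. Given $\delta>0$, tightness provides $\lambda$ with $d_{|x_{ij}|}(\lambda)\le\delta$ for all $i,j$. We have
\[
\mu\big(x_{ij}\chi_{[0,\lambda]}(|x_{ij}|)\big)\le\min\{\mu(x_{ij}),\lambda\},
\]
and the right-hand side tends to $\min\{f_i,\lambda\}$ in $E$ by dominated convergence. So for all large $j$, each $x_{ij}$ is within $C\gamma$ of an operator whose left and right supports have trace at most $\delta$.

Starting from $\delta_1=1$, we can therefore choose successively $j_k>j_{k-1}$, operators $y_{1k},\dots,y_{nk}$ with supports of trace at most $\delta_k$, and $0<\delta_{k+1}\le\delta_k$, such that
\[
\norm{x_{ij_k}-y_{ik}}_E\le C\gamma,\qquad
\norm{\mu(y_{ik})\chi_{(0,2n^2\delta_{k+1})}}_E\le\gamma,\qquad 1\le i,k\le n .
\]
Let $Q_k$ be the supremum of the left and right supports of all $y_{il}$ with $k\le l\le n$, and let $Q_{n+1}=0$. Then $\sigma(Q_{k+1})\le2n^2\delta_{k+1}$. The projections $e_k=Q_k-Q_{k+1}$ are mutually orthogonal. For $w_{ik}=e_ky_{ik}e_k$ we have
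\[
y_{ik}-w_{ik}=Q_{k+1}y_{ik}+e_ky_{ik}Q_{k+1},
\]
and both terms have quasi-norm at most $\gamma$. Hence $\norm{x_{ij_k}-w_{ik}}_E\le C\gamma$.

Multiplying the rows of a matrix by signs preserves its $C_p$-norm. Thus Lemma~\ref{signs} and \eqref{array} give, for all sign matrices $\alpha,\beta$,
\[
K^{-1}\norm{\alpha}_{C_p}\le C_0K\norm{\beta}_{C_p}+B_n\gamma,
\]
where $C_0$ depends only on $E$, and $B_n$ only on $E$ and $n$. Now fix a power of two $n$ with $n^{|1/p-1/2|}\ge2C_0K^2$. A Hadamard matrix of order $n$ has $C_p$-norm $n^{1/2+1/p}$, and the matrix of ones has $C_p$-norm $n$. Take for $\alpha$ the one with the larger norm and for $\beta$ the other. We obtain $\gamma\ge c:=(2KB_n)^{-1}$.
\end{proof}

The next proposition is the central step.

\begin{prop}\label{invariant}
Let $T:L_p(\cR_\infty)\to E(\cN)$ be an isomorphic embedding, and let $\omega$ be a free ultrafilter on $\mathbb N$. There are co-isometries $v_j\in\cR_\infty$ such that $T'y=(T(yv_j))_\omega$ defines an isomorphic embedding of $L_p(\cR_\infty)$ into $E(\cN_\omega)$ with
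\begin{equation}\label{right}
\mu(T'(yu))=\mu(T'y),\qquad y\in L_p(\cR_\infty),\ u\in\cU(\cR_\infty).
\end{equation}
\end{prop}
\begin{proof}
Let $K^{-1}\norm{y}_p\le\norm{Ty}_E\le K\norm{y}_p$.

\textbf{Step 1: choice of $v_j$.} Let $\cA_1\subset\cA_2\subset\cdots$ be unital full matrix subalgebras generating $\cR_\infty$. Choose a sequence $u_1=1,u_2,\dots$ which is norm dense in $\bigcup_m\cU(\cA_m)$. By Kaplansky's theorem it is $*$-strongly dense in $\cU(\cR_\infty)$. Choose also a dense sequence $(y_k)_{k\ge1}$ in $L_p(\cR_\infty)$, and elements $w_j\in\cR_\infty$ with $w_jw_k^*=\delta_{jk}1$.

Fix $j$. For $k\le j$ and $g\in\cU(\cR_\infty)$, let $F_k(g)$ be the law of $|T(y_kgw_j)|$. These laws form a tight family, so they are covered by a finite number $M$ of closed sets of $\Lambda$-diameter at most $1/j$. By \eqref{levy}, there is $\delta>0$ such that $\Lambda(F_k(g),F_k(g'))\le1/j$ whenever $\norm{g-g'}_\infty\le\delta$ and $k\le j$.

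For each $m$ and each $k\le j$, there is thus a closed set $B_k\subset\cU(\cA_m)$ of Haar measure at least $1/M$ on whose $\delta$-neighbourhood $B_k^\delta$ the map $F_k$ has oscillation at most $3/j$. The unitary groups form a L\'evy family for the unnormalized Hilbert--Schmidt metric, and hence for the operator norm (see \cite{GM} and \cite[Theorem 5.17]{Me}). That is, the measure of the $\delta$-neighbourhood of a set of measure at least $1/M$ tends to $1$ with the dimension, uniformly over such sets.

Take $m$ so large that $u_1,\dots,u_j\in\cA_m$ and each $B_k^\delta$ has measure greater than $1-j^{-2}$. By invariance of Haar measure, there is $g_j\in\cU(\cA_m)$ with $u_lg_j\in B_k^\delta$ for all $k,l\le j$. Put $v_j=g_jw_j$. Then $v_jv_k^*=\delta_{jk}1$ and
\begin{equation}\label{almost}
\Lambda\big(|T(y_ku_lv_j)|,|T(y_kv_j)|\big)\le3/j,\qquad k,l\le j .
\end{equation}

\textbf{Step 2: boundedness and invariance.} By Lemma~\ref{ultra}, $T'$ is well defined and linear. For any finite set of vectors $y$ there is a common subsequence along which $\mu(T(yv_j))\to\mu(T'y)$ a.e. Hence \eqref{fatou} gives $\norm{T'y}_E\le CK\norm{y}_p$. By \eqref{almost}, the identity \eqref{right} holds for $y=y_k$ and $u=u_l$. By \eqref{levy} and continuity, it extends first to all $y$ and then to all $u$.

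\textbf{Step 3: the lower bound.} Take $n,c$ from Lemma~\ref{nonzero}. Fix a unit vector $y_0\in L_p(\cR_\infty)$ and put $Y=\sum_{i\le n}w_i^*y_0w_i\neq0$. Let $u\in\cU(\cR_\infty)$. For a finitely supported matrix $a$,
\[
\Big\|\sum_{i,j}a_{ij}\,uw_i^*y_0v_j\Big\|_p=\norm{a}_{C_p}.
\]
Indeed, the singular value decomposition of $a$ rewrites the sum as $\sum_l\lambda_lz_l$, where the $\lambda_l$ are the singular values of $a$, and the $z_l$ are unit vectors with mutually orthogonal left supports and mutually orthogonal right supports. So $x_{ij}=T(uw_i^*y_0v_j)$ satisfies \eqref{array}. Applying Lemma~\ref{nonzero} along a subsequence as in Step 2, we find $i\le n$ with
\[
c\le\norm{T'(uw_i^*y_0)}_E=\norm{T'(uYw_i^*)}_E .
\]
The contraction $w_i^*$ is one half of a sum of four unitaries. By \eqref{right}, the right-hand side is therefore at most $C\norm{T'(uY)}_E$. Using \eqref{right} again,
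\[
\norm{T'(uYv)}_E\ge c/C\qquad\text{for all }u,v\in\cU(\cR_\infty).
\]
Since $T'$ is bounded, Lemma~\ref{transitive} shows that it is bounded below on the sphere of radius $\norm{Y}_p$.
\end{proof}

\begin{cor}\label{rigid}
If $L_p(\cR_\infty)\hookrightarrow E(\cN)$, then there are a noncommutative probability space $(\widetilde\cN,\widetilde\sigma)$, a function $0\ne f\in E$ and a linear map $U:L_p(\cR_\infty)\to E(\widetilde\cN)$ satisfying \eqref{profile}.
\end{cor}
\begin{proof}
Let $T'$ be given by Proposition~\ref{invariant}, and put $Vy=(T'(y^*))^*$. This is a linear isomorphic embedding with $\mu(V(uy))=\mu(Vy)$ for all unitaries $u$. Apply the proposition to $V$. The resulting embedding $Uy=(V(yv_j))_\omega$ inherits this left invariance and also satisfies \eqref{right}. By Lemma~\ref{transitive} and \eqref{levy}, $\mu(Uy)$ is the same for all unit vectors $y$.
\end{proof}

It remains to see what \eqref{profile} says about $E$. The next two results hold for every symmetric quasi-Banach function space $E$.

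Recall that $\log\Delta(a)=\sigma(\log|a|)$ defines the Fuglede--Kadison determinant on the algebra of all $a$ with $\sigma(\log_+|a|)<\infty$. This algebra contains $E(\cN)$. We have $\Delta(ab)=\Delta(a)\Delta(b)$ and $\Delta(a^*)=\Delta(a)$ \cite[Section 2]{HSch}. If $\norm{b}_\infty<1$, then $\log\Delta(1+b)=\operatorname{Re}\sigma(\log(1+b))$. We use the functional
\[
\Psi(x)=\sigma(\log(1+x^*x)),
\]
familiar from the theory of Brown measures \cite{HSch}. Below, $\EE$ is the average over $\zeta$ in the unit circle.

\begin{lem}\label{det}
Let $x,v\in E(\cN)$, $h=(1+x^*x)^{-1/2}$ and $k=(1+xx^*)^{-1/2}$.
\begin{enumerate}
\item[(a)] $|\Psi(x+v)-\Psi(x)|\le2\sigma(\log(1+|v|))$.
\item[(b)] If $\norm{v}_\infty\le\frac12$, then
$\frac14\norm{kvh}_2^2\le\EE\Psi(x+\zeta v)-\Psi(x)\le4\norm{kvh}_2^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $b=hx^*vh$ and $c=kvh$. Since $xh^2x^*+k^2=1$, we have $|b|^2+|c|^2=|vh|^2$ and $h(1+|x+v|^2)h=|1+b|^2+|c|^2$. Therefore
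\begin{equation}\label{identity}
\Psi(x+v)-\Psi(x)=\log\Delta\big(|1+b|^2+|c|^2\big).
\end{equation}

(a) The operator $(|1+b|^2+|c|^2)^{1/2}$ is the modulus of the column $\binom10+\binom bc$. Its singular value function is thus at most $1+\mu(vh)\le1+\mu(v)$. This gives the upper estimate for $\Psi(x+v)-\Psi(x)$. Replacing $(x,v)$ by $(x+v,-v)$ gives the lower one.

(b) Now $\norm{b}_\infty,\norm{c}_\infty\le\frac12$. Put $c_\zeta=c(1+\zeta b)^{-1}$. Then
\[
|1+\zeta b|^2+|c|^2=(1+\zeta b)^*(1+|c_\zeta|^2)(1+\zeta b),
\]
and \eqref{identity} yields
\[
\Psi(x+\zeta v)-\Psi(x)=2\operatorname{Re}\sigma(\log(1+\zeta b))+\Psi(c_\zeta).
\]
The first term has mean zero, by the power series of the logarithm. Since $\norm{c_\zeta}_\infty\le1$, we have $(\log2)\norm{c_\zeta}_2^2\le\Psi(c_\zeta)\le\norm{c_\zeta}_2^2$. Finally, $\frac23\norm{c}_2\le\norm{c_\zeta}_2\le2\norm{c}_2$.
\end{proof}

Thus small bounded perturbations increase $\Psi$ quadratically on average. Growth of order $p<2$ has to come from the tail of the perturbation.

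\begin{prop}\label{tail}
Let $0<p<2$ and $x,y\in E(\cN)$, $x\neq0$. If $\mu(x+zy)=(1+|z|^p)^{1/p}\mu(x)$ for all $z\in\mathbb C$, then $t^{-1/p}\in E$.
\end{prop}
\begin{proof}
Let $f=\mu(x)$ and $g=\mu(y)$. For $0<\rho\le1$ put
\[
N(\rho)=\EE\Psi(x+\zeta\rho y)-\Psi(x)=\int_0^1\log\Big(1+\big((1+\rho^p)^{2/p}-1\big)\frac{f^2}{1+f^2}\Big)dt .
\]
As $f\ne0$, there are $c_1,c_2>0$ with $c_1\rho^p\le N(\rho)\le c_2\rho^p$ on $(0,1]$.

Using the polar decomposition, write $\rho y=v+v'$ with $|v|=\min\{\rho|y|,\frac12\}$ and $|v'|=(\rho|y|-\frac12)_+$. Then
\[
2\sigma(\log(1+|v'|))\le\eta:=2\int_0^1\log_+(2\rho g)\,dt .
\]
For $0<\eps\le1$, the two parts of Lemma~\ref{det} give
\[
N(\eps\rho)\le4\eps^2\norm{kvh}_2^2+\eta,\qquad \tfrac14\norm{kvh}_2^2\le N(\rho)+\eta .
\]
Hence
\[
17\eta\ge N(\eps\rho)-16\eps^2N(\rho)\ge(c_1\eps^p-16c_2\eps^2)\rho^p .
\]
Since $p<2$, we can fix $\eps$ for which the last bracket is positive. Put $\lambda=1/(2\rho)$ and use $\log u\le u^s/s$. We obtain $c_3>0$ such that
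\[
\int_{\{g>\lambda\}}(g/\lambda)^s\,dt\ge c_3\lambda^{-p},\qquad\lambda\ge\tfrac12 .
\]
For small $t$ take $\lambda=(c_3/t)^{1/p}$, and let $H$ refer to the single interval $(0,1)$. If $g(t)>\lambda$, then $Hg(t)\ge\lambda$. Otherwise $\{g>\lambda\}\subset(0,t)$, so $\int_0^t(g/\lambda)^s\ge t$, and again $Hg(t)\ge\lambda$. Thus $Hg(t)\ge(c_3/t)^{1/p}$ near $0$. By Lemma~\ref{hardy}, $Hg\in E$, and so $t^{-1/p}\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Apply Proposition~\ref{kruglov} to $(\mathfrak M,\tau)$. By \eqref{haag}, $L_p(\cM)\subset\cD(\mathfrak M,\tau)$, and all unit vectors of $L_p(\cM)$ have the same singular value function. By (b), $\mu(Jx)=\norm{x}_pf$ for a function $f$ independent of $x$. By (c), $f\ne0$. By (a), $d_f(\lambda)\le\frac2{2-p}\lambda^{-p}$, so $f$ is dominated by a multiple of $t^{-1/p}$ and belongs to $E$. Then $J/\norm{f}_E$ is the required isometry. Finite concavity was not used, and $(\cN,\sigma)$ depends only on $\cM$.

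(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Take $U$ and $f$ from Corollary~\ref{rigid}. Let $x_1,x_2,\dots$ be the images under $U$ of positive unit vectors with mutually orthogonal supports. Then
\begin{equation}\label{lp}
\mu\Big(\sum_ka_kx_k\Big)=\Big(\sum_k|a_k|^p\Big)^{1/p}f
\end{equation}
for all finite scalar sequences. The noncommutative Khintchine inequality for $0<s<1$ \cite{PR} states that
\[
\EE\Big\|\sum_{k\le n}\eps_kx_k\Big\|_s^s\ge c_s\inf_{x_k=b_k+c_k}\widetilde\sigma\Big(\Big(\sum_{k\le n}b_k^*b_k\Big)^{s/2}+\Big(\sum_{k\le n}c_kc_k^*\Big)^{s/2}\Big),
\]
where the $\eps_k$ are independent random signs. By operator concavity of $u^{s/2}$ and the $s$-triangle inequality, the infimum is at least $n^{s/2-1}\sum_{k\le n}\norm{x_k}_s^s$. Hence \eqref{lp} gives $n^{s/p}\ge c_sn^{s/2}$ for all $n$. As $p\ne2$, we get $p<2$. Now Proposition~\ref{tail}, applied to $x_1$ and $x_2$, shows that $t^{-1/p}\in E$.
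\end{proof}

An Orlicz space whose Young function satisfies the $\Delta_2$-condition has finite concavity. For such spaces the criterion becomes an integral test.

\begin{cor}
Let $0<p<2$ and let $\Phi$ be a Young function satisfying the $\Delta_2$-condition. Then $L_p(\cR_\infty)$ embeds isomorphically (equivalently, isometrically) into $L_\Phi(\cN,\sigma)$ for some $(\cN,\sigma)$ if and only if $\int_1^\infty\Phi(u)u^{-p-1}du<\infty$.
\end{cor}

\section{Proof of Theorem \ref{second}}

We need a form of the theorem of Jones and Krengel \cite{JK} on exhaustive weakly wandering sets. For our purpose a function can take the place of a set, but the exponents must have one sign. We include a proof of this version.

\begin{lem}\label{wander}
Let $(\Omega,m)$ be a probability space, and let $\alpha$ be a $*$-automorphism of $L_\infty(\Omega,m)$ with no invariant normal state. There are a function $0\le z\le1$ and integers $0=b_1<b_2<\cdots$ such that $\sum_k\alpha^{b_k}z=1$ a.e.
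\end{lem}
\begin{proof}
Regard $m$ as a state, and let $\nu$ be a weak$^*$ cluster point of the states $\frac1{2N+1}\sum_{|n|\le N}m\circ\alpha^n$. Then $\nu$ is invariant. Its normal part is also invariant, hence zero. So $\nu$ is singular, and there are projections $\chi$ with $\nu(\chi)=0$ and $m(\chi)$ arbitrarily close to $1$ \cite[Theorem III.3.8]{Tak}.

Suppose that $g\ge0$ and $\nu(g)=0$. The Ces\`aro means of $a_n=m(\alpha^ng)+m(\alpha^{-n}g)$ have lower limit $0$, whence $\liminf_n(a_n+a_{2n})=0$. Thus
\begin{equation}\label{escape}
\alpha^{\pm n}g\to0,\quad\alpha^{\pm2n}g\to0\quad\text{in measure along some sequence }n\to\infty .
\end{equation}

We construct $b_k$ and $z_k\ge0$ with $\nu(z_k)=0$ and $h_k:=\sum_{i\le k}\alpha^{b_i}z_k\le1$, such that
\begin{equation}\label{induction}
m(1-h_{k+1})\le\Big(1-\frac1{3k}\Big)m(1-h_k),\qquad
\sum_{i\le k}m\big(\alpha^{b_i}|z_{k+1}-z_k|\big)\le2^{-k}.
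\end{equation}
Start with $b_1=0$ and $z_1=0$. At step $k$ we have $h_k\ne1$, since $\nu(h_k)=0$. Choose $\chi$ as above such that $g=(1-h_k)\chi/k$ satisfies $m(g)\ge m(1-h_k)/(2k)$. Put $g'=\sum_{i\le k}\alpha^{b_i}g$. The three functions $h_k+g$, $g'$ and $z_k$ take values in $[0,1]$ and are annihilated by $\nu$. Let $n>b_k$ run through a sequence given by \eqref{escape} for their sum. Put $b_{k+1}=n$, $y=z_k+\alpha^{-n}g$, and
\[
S=\sum_{i\le k+1}\alpha^{b_i}y=(h_k+g)+\alpha^{-n}g'+\alpha^nz_k,\qquad R=(S-1)_+ .
\]
The function $R$ is bounded by the sum of any two of the three terms of $S$. Hence $R$, $\alpha^nR$ and $\alpha^{-n}R$ tend to $0$ in measure. Define
\[
z_{k+1}=\Big(y-\sum_{j\le k+1}\alpha^{-b_j}R\Big)_+ .
\]
Then $\nu(z_{k+1})=0$ and $h_{k+1}\le\sum_{i\le k+1}(\alpha^{b_i}y-R)_+\le S-R\le1$. Fixed powers of $\alpha$ preserve bounded convergence in measure, so for each $i\le k+1$,
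\[
0\le\alpha^{b_i}(y-z_{k+1})\le\sum_{j\le k+1}\alpha^{b_i-b_j}R\to0\quad\text{in measure}.
\]
It follows that $z_{k+1}\to z_k$ and $h_{k+1}\to h_k+g$ boundedly in measure. Thus \eqref{induction} holds for a sufficiently large $n$, which we now fix.

By \eqref{induction}, $h_k\to1$ in $L_1(m)$, and $z_k$ converges in $L_1(m)$ to some $0\le z\le1$ with $\|\sum_{i\le k}\alpha^{b_i}z-h_k\|_1\le2^{1-k}$. This proves the lemma.
\end{proof}

The Orlicz function below is a lacunary sum of dilates of one function. Constructions of this kind were used by Hern\'andez and Rodr\'iguez-Salinas \cite{HR} for lattice embeddings of commutative $L_p$-spaces.

\begin{proof}[Proof of Theorem \ref{second}]
(a) The factor $\cM$ is of type $III$. By \cite[Theorem 3.5]{HM}, a type $III$ factor with separable predual whose flow of weights has an invariant normal state contains $\cR_\infty$ as the range of a normal conditional expectation. The support $Q$ of this expectation commutes with $\cR_\infty$, and $Q\cR_\infty\cong\cR_\infty$ is the range of a faithful normal conditional expectation on $Q\cM Q$. Hence $L_p(\cR_\infty)$ embeds isometrically into $L_p(Q\cM Q)=QL_p(\cM)Q$; see \cite[Section 2]{JX}. So condition (iii) for $\cM$ implies (iii) for $\cR_\infty$, and it follows from (ii).

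(b) If a normal state $\nu$ on the centre of $\mathfrak M$ were invariant under $\theta_{-1}$, then $\int_0^1\nu\circ\theta_b\,db$ would be invariant under the flow. So Lemma~\ref{wander} provides a central $0\le z\le1$ and integers $0=b_1<b_2<\cdots$ with
\begin{equation}\label{partition}
\sum_k\theta_{-b_k}(z)=1 .
\end{equation}
Fix $0<r<p$, with $r\ge1$ if $p>1$. We write $\sim$ for two-sided estimates with constants depending only on $p$ and $r$. Put
\[
\varphi(u)=(1+u^2)^{r/2}-1,\qquad\Phi(u)=\sum_ke^{b_k}\varphi(e^{-b_k/p}u),\qquad u\ge0 .
\]
Note that
\begin{equation}\label{cos}
\varphi(u)\sim\min\{u^2,u^r\}\sim\int_0^1(1-\cos tu)\,t^{-1-r}dt .
\end{equation}
In particular, the series converges, since $p<2$. The function $\Phi(u^{1/r})$ is convex and $\Phi(u^{1/2})$ is concave, because the same is true of $\varphi$. Hence $E=L_\Phi(0,1)$, with the Luxemburg quasi-norm, is an $r$-convex and $2$-concave symmetric space. It is a Banach space if $r\ge1$. Since $\Phi(2u)\le4\Phi(u)$ and
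\[
\int_0^1\Phi(t^{-1/p})\,dt=\sum_k\int_0^{e^{b_k}}\varphi(t^{-1/p})\,dt=\infty,
\]
we have $t^{-1/p}\notin E$.

Let $\chi$ be the support of $z$. Apply Proposition~\ref{kruglov} to $\mathfrak M\chi$ with the trace $\tau(z\,\cdot)$, and put $Tx=J(x\chi)$ for $x\in L_p(\cM)$. This is well defined because $z\le1$. Let $\norm{x}_p=1$, $X=Tx+(Tx)^*$ and $A(t)=\tau(z(1-\cos t|x|))$. For $0\le t\le1$ we have $A(t)\le2G(x)=4/(2-p)$, and therefore
\[
\sigma(1-\cos tX)=1-e^{-A(t)}\sim A(t).
\]
By \eqref{cos}, $\sigma(\varphi(\lambda|X|))\sim\tau(z\varphi(\lambda|x|))$ for $0<\lambda\le1$. The relations $\tau\circ\theta_b=e^{-b}\tau$ and $\theta_b(|x|)=e^{-b/p}|x|$, together with \eqref{partition} and \eqref{haag}, now give
\begin{align*}
\sigma(\Phi(|X|))&\sim\sum_ke^{b_k}\tau\big(z\varphi(e^{-b_k/p}|x|)\big)=\sum_k\tau\big(\theta_{-b_k}(z)\varphi(|x|)\big)\\
&=\tau(\varphi(|x|))=\int_0^\infty\varphi(t^{-1/p})\,dt .
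\end{align*}
The last integral is finite and positive, as $r<p<2$. Since $\Phi(\lambda u)\ge\lambda^r\Phi(u)$ for $\lambda\ge1$, it follows that $\norm{\operatorname{Re}Tx}_E\sim1$. Replacing $x$ by $ix$, we get $\norm{\operatorname{Im}Tx}_E\sim1$. Hence $\norm{Tx}_E\sim1$, and $T$ is an isomorphic embedding.
\end{proof}

\begin{rem}
Let $0<p<2$ and let $\cM$ be a factor with separable predual. Theorems~\ref{main} and~\ref{second}(b), together with the proof of Theorem~\ref{second}(a), show that $L_p(\cR_\infty)\hookrightarrow L_p(\cM)$ if and only if the flow of weights of $\cM$ has an invariant normal state. For semifinite $\cM$ this is contained in \cite{HS}. For hyperfinite $\cM$ of type $III$ and $p\ge1$, see the more general criterion in \cite{GHZ}.
\end{rem}

\begin{rem}
The isometries constructed in \cite{HJSZ} satisfy $\mu(Tx)=\norm{x}_pf$. By Proposition~\ref{tail}, for $p<2$ an embedding of this form requires $t^{-1/p}\in E$, whether or not $E$ has finite concavity, and even if it is defined only on the two-dimensional space $\ell_p^2$.
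\end{rem}

\begin{rem}
The exponent $p=2$ must be excluded from Theorem~\ref{main}. In the tracial representation of the CAR algebra over a Hilbert space, the creation operators satisfy $\mu(a^*(\xi))=\norm{\xi}\chi_{[0,1/2)}$. So for $p=2$, condition (ii) holds for every $E$.
\end{rem}

\appendix
\section{The Kruglov operator without separability}

We replace the Poisson sums of \cite{JSZ,HJSZ} by binomial sums and pass to an ultraproduct.

\begin{proof}[Proof of Proposition \ref{kruglov}]
Adding a direct summand to $\cA$, we may assume that $\tau(1)=\infty$. The projections $e\in\cA$ with $1\le\tau(e)<\infty$ form a directed set, along which $\tau(e)\to\infty$. Let $\omega$ be an ultrafilter containing its tails. Equip $e\cA e\otimes\mathbb M_2$ with the tracial state $(\tau\otimes\operatorname{Tr})/(2\tau(e))$. Let $\cN_e$ be its tensor power of order $n_e=\lfloor\tau(e)\rfloor$, with coordinate embeddings $\pi_k$, and put
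\[
J_ex=\sum_{k=1}^{n_e}\pi_k(exe\otimes E_{01}).
\]

For $\lambda>0$ write $x=x'+x''$, where $x'=x\chi_{(\lambda,\infty)}(|x|)$. The right support of $J_ex'$ has trace at most $n_ed_{|x|}(\lambda)/(2\tau(e))\le d_{|x|}(\lambda)$. The summands of $J_ex''$ have trace zero and lie in different tensor factors, so they are orthogonal and $\norm{J_ex''}_2\le\norm{x''}_2$. Hence
\[
d_{|J_ex|}(\lambda)\le d_{|x|}(\lambda)+\lambda^{-2}\norm{x''}_2^2=G(x/\lambda).
\]
For $x\in\cD(\cA,\tau)$ the right-hand side tends to $0$ as $\lambda\to\infty$. So Lemma~\ref{ultra} defines a linear map $Jx=(J_ex)_\omega$, and (a) holds.

Let $x_m=x\chi_{(1/m,m]}(|x|)$. By (a) and dominated convergence, $Jx_m\to Jx$ in measure. Also $\tau(1-\cos t|x_m|)\to\tau(1-\cos t|x|)$, and $\mu(x_m)$ is determined by $\mu(x)$. It therefore suffices to prove (b) and (c) for bounded operators with $\tau$-finite supports. Such an operator $x$ lies in $e\cA e$ for all large $e$.

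Put $a=x\otimes E_{01}$. A nonempty word in $a$ and $a^*$ has trace zero unless it is $(a^*a)^l$ or $(aa^*)^l$, in which case its normalized trace is $\tau(|x|^{2l})/(2\tau(e))$. Thus the moments of the bounded operator $|J_ex|^2$, and hence its law, are determined by $\mu(x)$ and $\tau(e)$. Passing to the limit gives (b). The same computation shows that $J_ex+(J_ex)^*$ has characteristic function
\[
\Big(1-\frac{\tau(1-\cos t|x|)}{\tau(e)}\Big)^{n_e},
\]
which converges along $\omega$ to the right-hand side of (c).
\end{proof}

\end{document}
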